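\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Cart}{\mathsf{Cart}}
\newcommand{\FEmb}{\mathsf{FEmb}}
\newcommand{\SEmb}{\mathsf{FEmb}^{\mathsf{str}}}
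\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\FFT}{\mathsf{FFT}}
\newcommand{\EB}{\mathsf{E}}
\newcommand{\EI}{\mathfrak{E}}
\newcommand{\gs}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Yo}{\mathcal{Y}}
\newcommand{\nerve}{\mathrm{N}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Field theories are exactly as local as they are extended}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grady and Pavlov proved that fully extended field theories satisfy descent for open covers.
We prove a locality theorem for $d$-dimensional field theories extended to codimension~$n$, for every $0\le n\le d$.
Such theories satisfy descent for every cover in which each smooth image of a $(d-n)$-disk lies in one member.
For covers of a target manifold this condition is also necessary.
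The proof uses partitions of unity in place of Morse theory, and it extends to Whitney stratified bordisms.
In particular, fully extended geometric field theories with boundaries, defects, and singularities are local and have classifying spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A functorial field theory over a manifold~$X$ assigns values to bordisms equipped with a map to~$X$.
Given open subsets $X_a\subset X$, one would like to assemble a theory over~$X$ from compatible theories over the~$X_a$.
Grady and Pavlov \cite[Theorem~1.0.1]{GP} proved that this is possible for every open cover when the theories are fully extended.
Their theorem allows arbitrary geometric structures and arbitrary target categories.

Many theories are not given in fully extended form.
Call a $d$-dimensional theory \emph{$n$-extended} if its bordisms can be cut in $n$ directions, so that its objects are closed manifolds of dimension
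\[r=d-n.\]
The theories of Atiyah, Segal, and Stolz--Teichner \cite{ST} have $n=1$, and fully extended theories have $n=d$.
For $r>0$ there is an evident obstacle to gluing, which is the motivating observation of \cite{GP}:
the image of a connected object may lie in no~$X_a$, and an object cannot be cut.
We show that for covers of~$X$ this is the only obstacle.
The paper contains the following.
\begin{itemize}
\item A locality theorem for all $0\le n\le d$ and all geometric structures, in terms of the optimal dimension~$r$.
\item A necessary and sufficient condition for descent along open subsets of a target manifold.
\item Locality theorems for stratified bordisms and for functors that are not monoidal.
\end{itemize}

As in \cite{GP}, a geometric structure~$\gs$ is a simplicial presheaf on the site $\FEmb_d$ of families of $d$-manifolds and fiberwise open embeddings.
Let $\Bord_{d,n}^\gs$ be the $n$-extended bordism category (Definition~\ref{def.bord}), and for a target~$T$ (Definition~\ref{def.target}) put
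\[\FFT_{d,n,T}(\gs)=\Map(\Bord_{d,n}^\gs,T).\]
In the \emph{$r$-topology} on $\FEmb_d$, a collection of open subfamilies is a cover if every smooth map from the closed disk~$D^r$ to a fiber lands in one of them.
The $0$-topology is the topology of open covers.

\begin{theorem}\label{thm.main}
Let $0\le n\le d$ and $r=d-n$.
For every target~$T$, the functor $\FFT_{d,n,T}$ is an $\infty$-sheaf for the $r$-topology.
This holds for globular and for multiple bordism categories, with or without isotopies.
If $r\ge1$, then in each of these four cases the statement is false for the $(r-1)$-topology.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm.codescent} with Proposition~\ref{prop.sharp}.
\end{proof}

The case $n=d$ is the theorem of Grady and Pavlov, which our proof does not use.
For target manifolds the answer is exact, one cover at a time.
The next two theorems concern bordisms without isotopies, globular or multiple.

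\begin{theorem}[Section~\ref{sec.targets}]\label{thm.exact}
For open subsets $\{X_a\}$ of a manifold~$X$, the following are equivalent.
\begin{enumerate}
\item Every smooth map from a closed connected $r$-manifold to~$X$ lands in some~$X_a$.
\item For all $\gs$ and all targets~$T$, restriction is a weak equivalence
\[\FFT_{d,n,T}(\gs\times X)\to\holim_{[k]\in\Delta}\prod_{a_0,\dots,a_k}\FFT_{d,n,T}\bigl(\gs\times(X_{a_0}\cap\dots\cap X_{a_k})\bigr).\]
\item The same holds for $\gs=*$ and all smooth symmetric monoidal $(\infty,n)$-categories~$T$.
\end{enumerate}
\end{theorem}

For example, nonextended $2$-dimensional theories glue along $\{X_a\}$, for all targets, precisely when the free loop spaces of the~$X_a$ cover that of~$X$.
Descent for all open covers holds precisely when $n=d$.

Theorem~\ref{thm.main} also has a form that does not mention covers.

\begin{theorem}[Section~\ref{sec.germs}]\label{thm.germs}
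Suppose that $\gs\to\gs'$ induces a weak equivalence on germs along the image of every smooth map from $D^r$ to a fiber.
Then $\Bord^\gs_{d,n}\to\Bord^{\gs'}_{d,n}$ is an equivalence.
\end{theorem}

The remaining two results go beyond \cite{GP} even when $n=d$.
When a bordism has boundaries or defects, its cuts must be transversal to the strata.
This restricts the cuts themselves, so it is not an instance of adding a geometric structure.

\begin{theorem}[Theorems~\ref{thm.codescent} and~\ref{thm.classifying}]\label{thm.strat}
The $n$-extended field theories on Whitney stratified bordisms of dimension at most~$d$, with any geometric structure,
satisfy descent for the covers in which every compact connected subset of a fiber of covering dimension at most~$r$ lies in one member.
In particular, fully extended theories on such bordisms satisfy descent for all open covers, and their concordance classes have a classifying space.
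\end{theorem}

\begin{theorem}[Theorem~\ref{thm.codescent}]\label{thm.nonmon}
Smooth functors out of $\Bord_{d,n}$, with no monoidal structure on the functor or its target,
satisfy descent for the covers in which every finite union of smooth $r$-disks in a fiber lies in one member.
For $n=d$ these are the Weiss covers.
\end{theorem}

Here is an outline of the proof.
Following \cite{GP}, we reduce to embedded bordisms, pass to stalks, and treat the monoidal direction and the composition directions in turn.
The new ingredient is a subdivision that is natural in the bordism.
Given height functions $h_0\ge\dots\ge h_m$ for a tuple of cuts and bump functions $\rho_t$ with small supports, we form the functions
\[H_a=\sum_t\rho_t\,h_{a(t)},\]
where $a$ ranges over a finite lattice of maps from the set of bumps to $\{0,\dots,m\}$.
After a generic rescaling of the~$\rho_t$ these define transversal cuts.
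Globularity amounts to passing to sublattices.
The homotopy theory of the possible decompositions of a bordism is then controlled by the connectivity of intervals in finite lattices.

Topologies defined by low-dimensional subsets have appeared before.
Weiss covers come from manifold calculus, see \cite{BW}.
Gwilliam \cite{Gwilliam}, following a suggestion of Segal, defines the $k$-dimensionally supportive topology using finite $k$-complexes,
and reports joint work with Ayala showing that suitable compactly supported mapping spaces are cosheaves for it.
The $r$-topology is a variant of theirs.
Our subdivision is modeled on the theorem on small simplices in singular homology; compare also the small blobs of Morrison--Walker \cite{MW}.
The fully extended framework is developed further by Grady--Pavlov \cite{GP26} and Kenig--Pavlov \cite{KP}.
For topological theories with singularities, see Lurie \cite[\S4.3]{LurieTFT}, Stewart \cite{Stewart}, Peng \cite{Peng}, and Freire de Andrade \cite{FdA}.

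We do not classify the covers that give descent for a general geometric structure.
Example~\ref{ex.pants} shows that the literal analogue of Theorem~\ref{thm.exact} is false in that generality.

Section~\ref{sec.cats} fixes the targets, and Section~\ref{sec.criteria} contains the homotopy theory.
Section~\ref{sec.bord} defines the bordism categories.
Section~\ref{sec.codescent} proves codescent.
Section~\ref{sec.app} gives the applications and the converse statements.

\subsection*{Prerequisites}
We use simplicial presheaves, homotopy colimits, left Bousfield localizations, Segal objects, and Sard's theorem.
For stratified bordisms only, we also use that transversal preimages of Whitney stratified sets are Whitney stratified and that such sets are locally connected \cite[Part~I, Chapter~1]{GM},
together with two facts from dimension theory recalled in Proposition~\ref{prop.sweep.strat}.

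\section*{Table of notation}
\begin{center}\small
\begin{tabular}{c|c|l}
Notation & Definition & Description\\ \hline
$\FEmb_d$, $\SEmb_d$ & \ref{def.site} & Smooth and stratified families\\
$K_\sigma$, $Y^i_\sigma$ & \ref{def.grid} & The core of a grid, and its points on cuts of direction $i$\\
$E$ & \ref{def.grid} & Labeled grids in a fixed pair $(M,W)$\\
$\EB^p$, $\EI^p$ & \ref{def.bord} & Bordisms embedded in a family $p$, without and with isotopies\\
$\cK$, $\cK'$, $E_\cK$ & \ref{def.size} & A size class, its componentwise version, and the small grids\\
$Z(\sigma,F)$ & \ref{def.sweep} & The sets near which subdivided bordisms lie
\end{tabular}
\end{center}

\section{Smooth symmetric monoidal Segal objects}\label{sec.cats}

Simplicial presheaves carry the injective model structure, presheaves of sets are regarded as discrete, and $\Map$ is the derived mapping space.
We write $\Cart$ for the site of cartesian spaces and $\Gamma$ for Segal's category, with objects $\ang\ell=\{*,1,\dots,\ell\}$.
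The multisimplicial set represented by $\mm=([m_1],\dots,[m_n])\in\Delta^{\times n}$ is denoted by $\Delta^\mm$.

\begin{definition}\label{def.target}
A \emph{Segal object} is a simplicial presheaf on $\Delta^{\times n}$ that satisfies the Segal condition in each variable.
A \emph{monoidal Segal object} is a simplicial presheaf~$T$ on $\Gamma\times\Delta^{\times n}$ such that, for all $\ell\ge0$,
$T\ang\ell$ is a Segal object and $T\ang\ell\to T\ang1^\ell$ is a levelwise weak equivalence.
A \emph{target} is an $\infty$-sheaf of monoidal Segal objects on $\Cart$.

A map is a \emph{Segal equivalence}, a \emph{monoidal Segal equivalence}, or an \emph{equivalence}
if $\Map(-,T)$ sends it to a weak equivalence for all Segal objects, monoidal Segal objects, or targets~$T$, respectively.
\end{definition}

These three classes of maps are closed under homotopy colimits.
A map belongs to them as soon as it is a local equivalence in some of the variables for every fixed value of the others.

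\begin{remark}
The smooth symmetric monoidal $(\infty,n)$-categories of \cite[\S2.3]{GP} are the targets that are complete and, in the globular case, globular.
Hence our equivalences are weak equivalences in the model structures used there.
The positive results below are proved for the bordism categories themselves.
They therefore also hold when $\Map$ is replaced by the functor categories $\mathrm{Fun}^\otimes$ of \cite[\S2.4]{GP},
which turn homotopy colimits in the first argument into homotopy limits.
\end{remark}

\section{Criteria for Segal equivalences}\label{sec.criteria}

\subsection{Stalks}

A stalk of a presheaf on $\Cart$ is its colimit over the balls around the origin of some~$\RR^j$.
Isotopies will be recorded by a second cartesian variable~$L$, which is removed by taking the smooth singular complex.

\begin{proposition}\label{prop.stalks}
A map $X\to Y$ of simplicial presheaves on $\Cart\times\Gamma\times\Delta^{\times n}$ is an equivalence if its stalks are monoidal Segal equivalences.
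In the presence of~$L$, its singular complex is an equivalence if its double stalks are monoidal Segal equivalences.
The analogous statements without~$\Gamma$ also hold.
\end{proposition}

\begin{proof}
Let $\cL$ be the reflection onto monoidal Segal objects, applied for each value of the cartesian variables.
The map $X\to\cL X$ is an equivalence, and so is its singular complex, which is a homotopy colimit.
The Segal conditions involve finite homotopy limits, so $\cL$ commutes with filtered homotopy colimits computed levelwise.
Thus $\cL X\to\cL Y$ is a weak equivalence on (double) stalks at each $(\ang\ell,\mm)$.
A stalkwise weak equivalence on $\Cart$ is a \v Cech-local weak equivalence \cite[Proposition~A.5.4]{ADH},
and it induces a weak equivalence of singular complexes \cite[Proposition~12.5]{Pavlov}.
Since the singular complex in~$L$ commutes with stalks in the other variable, the claims follow.
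\end{proof}

\subsection{Coskeleta}

\begin{definition}
A Segal object is \emph{$k$-local} if, in each variable with the others fixed, it is local for the maps $\partial\Delta^q\to\Delta^q$ with $q>k$.
A \emph{$k$-equivalence} is a map inverted by $\Map(-,T)$ for all $k$-local~$T$.
\end{definition}

\begin{proposition}\label{prop.cosk}
A map that is a $k$-equivalence for all $k\ge3$ is a Segal equivalence.
Every monoidal Segal object is the homotopy limit of a tower of monoidal Segal objects whose $k$th term has $k$-truncated values.
\end{proposition}

\begin{proof}
Regard a fibrant Segal object~$T$ as a presheaf of sets on $\Delta^{\times(n+1)}$.
Let $\sk_k$ take the subobject generated by the multisimplices of total degree at most~$k$, and let $\cosk_k$ be its right adjoint.
A \emph{horn} $\Lambda\subset\Delta^{\mathbf a}$ is the union of all facets but one, where the omitted facet is inner unless it belongs to the last variable.
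Injective and Reedy fibrancy agree here \cite{BR}, and the Segal condition is equivalent to locality for inner horns \cite[Proposition~3.4]{JT}.
So the fibrant Segal objects are exactly the presheaves that fill all horns.

Let $a$ be the total degree of~$\mathbf a$.
The map $\sk_k\Lambda\to\sk_k\Delta^{\mathbf a}$ is the horn inclusion if $a\le k$, is $\Lambda\to\partial\Delta^{\mathbf a}$ if $a=k+1$, and is an isomorphism if $a\ge k+2$.
Maps to~$T$ extend along it in each case, so $\cosk_kT$ is a fibrant Segal object.
For $q>k$, the functor $\sk_k$ turns the external product of $\partial\Delta^q\to\Delta^q$ with any object into an isomorphism.
Applied in the first $n$ variables, this shows that $\cosk_kT$ is $k$-local.
Applied in the last, it shows that its values are $k$-truncated.
The map $T(\mm)\to(\cosk_kT)(\mm)$ is bijective in degrees at most $k-\sum_i m_i$.
Hence $T\simeq\holim_k\cosk_kT$, which proves the first claim.

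The functor $\cosk_k$ preserves products and acyclic fibrations, hence also weak equivalences between fibrant objects.
Applying it to each $T\ang\ell$ proves the second claim.
\end{proof}

\subsection{Finite lattices}

Let $P$ be a finite lattice.
A set $\cI$ of intervals $[x,y]$ of~$P$ is \emph{hereditary} if it is closed under subintervals.
In that case, let $\nerve_\cI$ be the subcomplex of the nerve $\nerve P$ formed by the chains $x_0\le\dots\le x_q$ with $[x_0,x_q]\in\cI$.
An interval $[x,y]$ is \emph{$k$-elementary} if $x=y$, or if $y$ is a join of at most~$k$ elements that cover~$x$.

\begin{proposition}\label{prop.lattice}
Let $k\ge3$ and let $\cI'\subset\cI$ be hereditary.
If $\cI'$ contains every $k$-elementary member of~$\cI$, then $\nerve_{\cI'}\to\nerve_\cI$ is a $k$-equivalence.
\end{proposition}

\begin{proof}
Adding intervals in order of size, we may assume that $\cI\setminus\cI'$ consists of one interval $[x,y]$.
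Let $J$ be the nerve of the open interval $(x,y)$, which is nonempty.
We first use the crosscut argument \cite[\S10]{Bjorner}.
The complex $J$ is the union of the cones $\nerve[z,y)$, where $z<y$ covers~$x$.
An intersection of such cones is a cone if the join of their apexes is less than~$y$, and is empty otherwise.
Since $[x,y]$ is not $k$-elementary, any $k$ of the cones meet.
By the nerve theorem, $J$ is equivalent to a complex that contains the full $(k-1)$-skeleton on its vertices.
Thus $J$ is $(k-2)$-connected.

For a simplicial set $J'$, let $b(J')=(\Delta^0\star J')\cup(J'\star\Delta^0)$ inside the join $\Delta^0\star J'\star\Delta^0$.
Our map is a cobase change of $b(J)\to\Delta^0\star J\star\Delta^0$.
For $J'\to J$ put
\[c(J')=b(J)\sqcup_{b(J')}(\Delta^0\star J'\star\Delta^0).\]
We must show that $c(\emptyset)\to c(J)$ is a $k$-equivalence.
For a vertex $z$ of~$J$, the map $c(\emptyset)\to c(z)$ is a cobase change of $\Lambda^2_1\to\Delta^2$.
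Attaching a simplex to $J'$ along $\Lambda^q_j$ attaches a simplex to $c(J')$ along the inner horn $\Lambda^{q+2}_{j+1}$.
Attaching one along $\partial\Delta^q$ attaches a simplex to $c(J')$ along $\partial\Delta^{q+2}$.

Factor $z\to J$ as $z\to J'\to J$ by the small object argument for all horns and for the boundaries $\partial\Delta^q$ with $q\ge k-1$.
Then $c(z)\to c(J')$ is a $k$-equivalence.
Both $J'$ and $J$ are $(k-2)$-connected, so the lifting properties of $J'\to J$ make it an acyclic Kan fibration.
Hence $z\to J$ is a retract of $z\to J'$ over~$J$, and $c(z)\to c(J)$ is a $k$-equivalence.
\end{proof}

\subsection{Subdividing finite subobjects}

A multisimplicial set is \emph{finite} if it has finitely many nondegenerate elements.

\begin{proposition}\label{prop.finite}
Let $X\subset Y$ be presheaves of sets on $\Delta^{\times n}$.
Suppose that for every finite $A\subset Y$ there are
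\begin{itemize}
\item multisimplicial sets $G(\mm)$ and maps $\Delta^\mm\to G(\mm)$, functorial in~$\mm$;
\item extensions $\bar\sigma\colon G(\mm)\to Y$ of all $\sigma\in A(\mm)$, compatible with all simplicial operators,
\end{itemize}
such that each inclusion $\bar\sigma^{-1}X\to G(\mm)$ is a $k$-equivalence.
Then $X\to Y$ is a $k$-equivalence.
\end{proposition}

\begin{proof}
Take homotopy colimits over the category of multisimplices $\sigma$ of~$A$.
The arrows $\sigma^{-1}X\to\Delta^\mm$ yield an arrow levelwise equivalent to $A\cap X\to A$.
The arrows $\bar\sigma^{-1}X\to G(\mm)$ yield a $k$-equivalence.
So, up to levelwise equivalence, the map from the arrow $A\cap X\to A$ to the arrow $X\to Y$ factors through a $k$-equivalence.

The reflection $\cL_k$ onto $k$-local objects commutes with filtered homotopy colimits computed levelwise.
Thus at each level, a map from $\partial\Delta^q\to\Delta^q$ to $\cL_kX\to\cL_kY$ factors up to homotopy through some $\cL_k(A\cap X)\to\cL_kA$.
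It therefore factors through a weak equivalence and has a diagonal filler up to homotopy.
Hence $\cL_kX\to\cL_kY$ is a levelwise weak equivalence.
\end{proof}

\section{Partially extended bordism categories}\label{sec.bord}

Fix $0\le n\le d$ and $r=d-n$.
The definitions below follow \cite[\S\S4.1, 4.2, 5.2]{GP}, with $n$ directions of cuts in place of~$d$ and with strata added.

\subsection{Families and their covers}

\begin{definition}\label{def.site}
A \emph{stratified family} $p$ consists of a submersion $M_p\to U$ with $U\in\Cart$ and a closed subset $W_p=W_p^0\sqcup\dots\sqcup W_p^d$ of~$M_p$.
Each $W_p^e$ is a submanifold that maps submersively to~$U$ with $e$-dimensional fibers, and their components form a Whitney stratification.
A morphism $q\to p$ is a fiberwise open embedding $M_q\to M_p$, covering a smooth map of bases, under which $W^e_p$ pulls back to~$W^e_q$.
This defines a category $\SEmb_d$.
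The \emph{smooth families}, those with $M_p=W_p=W_p^d$, form the full subcategory $\FEmb_d$.
A \emph{geometric structure} is a simplicial presheaf on either category.
\end{definition}

The subset $W_p$ is the spacetime, and only the germ of $M_p$ along it will matter.
Manifolds with corners, manifolds with defects, and cones are all allowed.
Labels of strata and restrictions on their local models are part of the geometric structure.
A manifold $X$ defines the structure $p\mapsto C^\infty(M_p,X)$.

\begin{definition}\label{def.top}
In $\FEmb_d$, a \emph{test set} is the image of a smooth map from $D^r$ to a fiber of~$W_p$.
In $\SEmb_d$, a \emph{test set} is a nonempty compact connected subset of a fiber of~$W_p$ of covering dimension at most~$r$.
A sieve on $p$ is \emph{covering} if every test set lies in an open subfamily $O\to U'$ whose inclusion into~$p$ belongs to the sieve.
\end{definition}

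Morphisms carry test sets to test sets, and a test set contained in an open subfamily is a test set there.
Hence the covering sieves form a Grothendieck topology, the $r$-topology.
For $r=0$ the test sets are points.

\subsection{Grids}

Fix a manifold $M$ and a closed Whitney stratified subset $W\subset M$ of dimension at most~$d$.
The \emph{smooth case} is the case where $W$ is a $d$-manifold with the trivial stratification.

A \emph{cut} of an open subset of~$M$ is its partition by the sign of a smooth function~$h$ for which $0$ is a regular value.
We call $h$ a \emph{height function}; it is not part of the data.
A point \emph{lies on} the cut if $h$ vanishes there.
We write $C\le C'$ if $\{h\le0\}\subset\{h'\le0\}$.

\begin{definition}\label{def.grid}
A \emph{grid} $\sigma$ of degree $\mm$ consists of a compact set $K_\sigma\subset W$, its \emph{core},
and germs along $K_\sigma$ of cuts $C^i_0\le\dots\le C^i_{m_i}$ for $1\le i\le n$.
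In terms of height functions $h^i_j$, we require the following.
\begin{itemize}
\item[(G1)] Near $K_\sigma$, the set $\{x\in W\mid h^i_0(x)\ge0\ge h^i_{m_i}(x)\text{ for all }i\}$ coincides with~$K_\sigma$.
\item[(G2)] If $x\in K_\sigma$ lies on cuts of pairwise distinct directions, then the differentials of their height functions are linearly independent on the tangent space of the stratum at~$x$.
\end{itemize}
In the globular case we also require the following.
\begin{itemize}
\item[(G3)] If $x\in K_\sigma$ lies on a cut of direction~$i$ and $l>i$, then all cuts of direction~$l$ have the same germ at~$x$.
\end{itemize}
Let $Y^i_\sigma\subset K_\sigma$ be the set of points that lie on a cut of direction~$i$.

Let $E\ang\ell(\mm)$ be the set of grids of degree~$\mm$ with a locally constant labeling $K_\sigma\to\{1,\dots,\ell\}$.
Simplicial operators delete or repeat cuts and restrict to the new core.
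Maps of pointed sets change the labels and discard the part sent to the basepoint.
This defines a presheaf of sets $E=E(M,W)$ on $\Gamma\times\Delta^{\times n}$.
\end{definition}

Fix a closed embedding $M\subset\RR^\nu$, and measure distances in the induced complete Riemannian metric.

\begin{proposition}\label{prop.height}
Let $A\subset E\ang\ell$ be finite and $\eps>0$.
One can choose germs of height functions $h^i_j$ for all $\sigma\in A$, compatibly with all simplicial operators, such that
\begin{enumerate}
\item $h^i_0\ge\dots\ge h^i_{m_i}$, and any two of these that vanish at a point have the same differential there;
\item $h^i_j(x)=\pm1$ whenever $x\in K_\sigma$ and $\dist(x,Y^i_\sigma)\ge\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose representatives for the germs of the nondegenerate elements of~$A$, and give the degenerate elements the induced representatives.
The nondegenerate elements have finitely many faces.
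So for small $\eta>0$ each representative is defined on the $2\eta$-neighborhood of its core, and the representatives are compatible with simplicial operators on these neighborhoods.

Let $\chi\colon\RR\to[-1,1]$ be smooth, odd, and nondecreasing, with $\chi'(0)>0$ and $\chi(1/2)=1$.
On the $\eta$-neighborhood of the core put $h^i_j=\chi(s/\eta)$, where $s$ is the signed distance to the cut $C^i_j$, and put $\chi(\pm\infty)=\pm1$.
The value at~$x$ depends only on the cut within distance $\eta$ of~$x$, which gives compatibility.
For small~$\eta$, the tubular neighborhood theorem shows that $h^i_j$ is a smooth height function, and compactness gives~(2).
Signed distance reverses the order of cuts, which gives the inequalities in~(1).
At a common zero, the difference of two of the functions has an extremum, so their differentials agree.
\end{proof}

\begin{proposition}\label{prop.components}
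The core of a grid $\sigma$ has finitely many components.
In the smooth case, the cores of the vertices of $\sigma$ are closed $r$-manifolds, all with the same class in $H_r(K_\sigma;\FF_2)$.
\end{proposition}

\begin{proof}
Take height functions as in Proposition~\ref{prop.height}.
The core is the projection of the compact set of $(x,\lambda)\in W\times[0,1]^n$, with $x$ near $K_\sigma$, that satisfy
\[(1-\lambda_i)h^i_0(x)+\lambda_ih^i_{m_i}(x)=0,\qquad 1\le i\le n.\]
If $h^i_0(x)>0>h^i_{m_i}(x)$, then $0<\lambda_i<1$ and the $i$th equation has nonzero derivative in~$\lambda_i$.
Otherwise $x$ lies on a cut of direction~$i$, and the derivative in~$x$ is the differential of its height function.
By (G2), the equations are transversal to the strata of $W\times[0,1]^n$.
So their solution set is locally connected and has finitely many components.

For an edge in direction~$i$, the same equations with $\lambda_l=0$ for $l\ne i$ define a compact cobordism over $K_\sigma$ between the cores of its two vertices.
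\end{proof}

\subsection{Bordisms with geometric structure}

\begin{definition}\label{def.bord}
Let $p$ be a family over~$U$.
An element of $\EB^p(V,\ang\ell,\mm)$ is a smooth map $g\colon V\to U$ together with a labeled \emph{fiberwise grid} in $(g^*M_p,g^*W_p)$.
This is defined as in Definition~\ref{def.grid}, except that the core is proper over~$V$ instead of compact, and (G2) is imposed in each fiber.
For a geometric structure $\gs$, put
\[\Bord^\gs_{d,n}=\hocolim_{p\to\gs}\EB^p.\]
For the version with isotopies, let $\EI^p(V,\ang\ell,\mm)(L)\subset\EB^p(V\times L,\ang\ell,\mm)$ consist of the elements for which $g$ factors through~$V$.
This is functorial on the site enriched in isotopies of embeddings, and the bordism category is its homotopy cocontinuous extension to enriched presheaves.
\end{definition}

For $n=d$ and smooth families, $\EB^p$ and $\EI^p$ are the embedded bordism categories of \cite[\S5.2]{GP}.
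The axioms in \cite[Definitions~1.0.3 and~1.0.6]{GP} say exactly that a bordism category is a homotopy cocontinuous extension of these.

\begin{proposition}\label{prop.stalk.bord}
A stalk of $\EB^p$ is the coproduct, over the germs $g\colon(V,0)\to U$, of the presheaves $E(M,W)$,
where $M=g^*M_p$ and $W$ is the fiber of $W_p$ over $g(0)$.
The same holds for a double stalk of~$\EI^p$, with $M=g^*M_p\times L$.
\end{proposition}

\begin{proof}
Send a fiberwise grid to its germ along the central fiber $K_0$ of its core.
By properness, any neighborhood of $K_0$ contains the core over a small ball, so this map is injective.

Conversely, take a grid with core~$K_0$.
Condition (G3) is open in~$x$, and so is the fiberwise form of (G2), by Whitney's condition~(a).
Choose a compact neighborhood $N$ of $K_0$ near which the cuts and labels are defined, these two conditions hold, and (G1) holds in the central fiber.
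The subset of the total spacetime defined by the inequalities in (G1) meets the frontier of~$N$ in a compact set that misses the central fiber.
Over a small ball, its intersection with the interior of~$N$ is therefore proper.
This gives the required fiberwise grid.
\end{proof}

\begin{remark}
In \cite{GP} the base may also be a structured cartesian space, such as a superspace.
Cuts and open subsets are then taken in the reduced manifold.
Taking $M$ to be the reduction of $g^*M_p$, the proof of Theorem~\ref{thm.codescent} applies to that setting unchanged.
\end{remark}

\section{Codescent for partially extended bordisms}\label{sec.codescent}

We state the codescent theorem first and prove its ingredients afterwards.
The globular and multiple cases are treated together.

\begin{definition}\label{def.size}
A \emph{size class} is a collection $\cK$ of compact subsets of~$W$, called \emph{small}, such that every small set has a neighborhood all of whose compact subsets are small.
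Let $E_\cK\subset E$ consist of the grids with small core.
Let $\cK'$ be the collection of compact sets all of whose components are small.
\end{definition}

\begin{theorem}\label{thm.codescent}
Let $R$ be a covering sieve on an object $p$ of $\FEmb_d$ or of $\SEmb_d$.
Then the maps
\[\hocolim_{q\in R}\EB^q\to\EB^p,\qquad\hocolim_{q\in R}\EI^q\to\EI^p\]
are monoidal Segal equivalences on all (double) stalks, and hence are equivalences.

In $\FEmb_d$, suppose further that for each point $u$ of the base, every finite and possibly empty union of test sets over~$u$
lies in an open subfamily $O\to U'$ that belongs to~$R$ and has $u\in U'$.
Then the values of these maps at $\ang1$ are inverted by $\Map(-,T)$ for every $\infty$-sheaf $T$ of Segal objects.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop.sieve}, each stalk is a coproduct of inclusions $E_\cK\to E$, where $\cK$ is a size class containing all test sets.
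Factor such an inclusion as
\[E_\cK\to E_{\cK'}\to E.\]
The first map is a monoidal Segal equivalence by Proposition~\ref{prop.gamma}.
The class $\cK'$ admits sweeps by Proposition~\ref{prop.sweep.smooth} or~\ref{prop.sweep.strat}.
So the second map is a Segal equivalence at each $\ang\ell$, by Proposition~\ref{prop.delta}.
Under the further hypothesis, $\cK$ contains all finite unions of test sets.
Then $\cK$ itself admits sweeps, and Proposition~\ref{prop.delta} applies to $E_\cK\ang1\to E\ang1$.
In both cases Proposition~\ref{prop.stalks} completes the proof.
\end{proof}

By Definition~\ref{def.bord}, $\FFT_{d,n,T}(\gs)$ is the space of maps from $\gs$ to the presheaf $p\mapsto\Map(\EB^p,T)$, and similarly with isotopies.
The theorem says that this presheaf is an $\infty$-sheaf.
Thus $\FFT_{d,n,T}$ inverts all local weak equivalences for the $r$-topology, and it sends homotopy colimits of $\infty$-sheaves to homotopy limits.
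This is the descent asserted in Theorems~\ref{thm.main} and~\ref{thm.strat}.
The second paragraph of the theorem is the precise form of Theorem~\ref{thm.nonmon}.

\subsection{From sieves to size classes}

\begin{proposition}\label{prop.sieve}
Let $R$ be a sieve on~$p$.
For a germ $g$ as in Proposition~\ref{prop.stalk.bord}, call a compact set $K\subset W$ small
if it lies in an open subfamily $O\to V'$ of $g^*p$, with $0\in V'$, whose map to~$p$ belongs to~$R$.
This is a size class $\cK$, and it contains the test sets of~$W$ if $R$ is covering.
Over the summand indexed by~$g$, the (double) stalk of either map in Theorem~\ref{thm.codescent} is levelwise equivalent to $E_\cK\to E$.
\end{proposition}

\begin{proof}
The first two claims follow from the definitions.
Fix an element $(g,\sigma)$ of the stalk and a morphism $q\to p$.
A preimage of $(g,\sigma)$ in the stalk for~$q$ is a lift $g'$ of the germ $g$ to the base of~$q$ such that the open subset $g'^*M_q\subset g^*M_p$ contains~$K_\sigma$.
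So the set of preimages is $\colim_O\Hom_{/p}(O,q)$, a filtered colimit over the open subfamilies $O\to V'$ with $K_\sigma\subset O$ and $0\in V'$.
The space $\hocolim_{q\in R}\Hom_{/p}(O,q)$ is contractible if $O\to p$ belongs to~$R$, and is empty otherwise.
Hence the fiber over $(g,\sigma)$ is contractible if $K_\sigma$ is small, and is empty otherwise.
\end{proof}

\subsection{The monoidal direction}

\begin{proposition}\label{prop.gamma}
If $\cK$ is a size class, then so is $\cK'$, and $E_\cK\to E_{\cK'}$ is a monoidal Segal equivalence.
\end{proposition}

\begin{proof}
Each component of a compact Hausdorff space has a basis of neighborhoods that are open and closed.
So a member of $\cK'$ is a finite disjoint union of members of~$\cK$.
Choosing disjoint neighborhoods of these shows that $\cK'$ is a size class.

Fix $\mm$.
Order the unlabeled grids of degree $\mm$ with small core by declaring $\sigma'\le\sigma$ if $\sigma'$ is a union of components of~$\sigma$.
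By Proposition~\ref{prop.components}, $\pi_0(K_\sigma)\sqcup\{*\}$ is a finite pointed set.
The presheaf $\Yo_\sigma$ on $\Gamma$ that it represents is the subobject of $E(\mm)$ formed by the labeled grids $\sigma'\le\sigma$.
Each element of $E_\cK(\mm)$ lies in a least~$\Yo_\sigma$, so $E_\cK(\mm)\simeq\hocolim_\sigma\Yo_\sigma$.

The maps $\coprod_{c\in\pi_0K_\sigma}\Yo_c\to\Yo_\sigma$ are local equivalences for the Segal condition on~$\Gamma$.
Taking their homotopy colimit over $\sigma$ gives a local equivalence $\coprod_c\Yo_c\to E_\cK(\mm)$, where $c$ runs over the grids with nonempty connected small core.
The same holds for~$\cK'$, which has the same nonempty connected members as~$\cK$.
\end{proof}

\subsection{The composition directions}

\begin{definition}\label{def.sweep}
For a grid $\sigma$, a continuous map $f=(f^1,\dots,f^n)$ from its core to $\RR^n$, and a finite set $F\subset\RR$, put
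\[Z(\sigma,F)=\{x\in K_\sigma\mid\text{for every $i$, either }x\in Y^i_\sigma\text{ or }f^i(x)\in F\}.\]
A size class \emph{admits sweeps} if, for every finite set of grids, there is one continuous map $f$ on the union of their cores
such that $Z(\sigma,F)$ is small for all $\sigma$ in the set and all finite~$F$.
\end{definition}

\begin{proposition}\label{prop.delta}
If $\cK$ admits sweeps, then $E_\cK\ang\ell\to E\ang\ell$ is a Segal equivalence for every~$\ell$.
\end{proposition}

\begin{proof}
Fix $k\ge3$ and a finite $A\subset E\ang\ell$.
We construct the data required by Proposition~\ref{prop.finite}.
The claim then follows from Proposition~\ref{prop.cosk}.

\medskip\noindent\textbf{Step 1.} (Constants.)
Let $K$ be the union of the cores of the elements of~$A$, and let $\mu$ bound the entries of the degrees of its nondegenerate elements.
Recall that $M\subset\RR^\nu$.
Put
\[b_{n+1}=0,\qquad b_i=5^\nu b_{i+1}+k,\qquad b=b_1+1.\]
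Choose $f$ as in Definition~\ref{def.sweep} for the nondegenerate elements of~$A$.
It also serves for the degenerate ones, and after an affine change of values we may assume that $f(K)\subset[0,1]^n$.
Put
\[Z_\eps(\sigma,F)=\{x\in K_\sigma\mid\text{for every $i$, either }\dist(x,Y^i_\sigma)\le\eps\text{ or }\dist(f^i(x),F)\le2\eps\}.\]
There is $\eps>0$ such that $Z_\eps(\sigma,F)$ is small for all $\sigma\in A$ and all $F\subset[0,1]$ with at most $n(\mu+b)$ elements.
Otherwise there would be a sequence of counterexamples with $\sigma$ fixed, $\eps\to0$, and $F$ converging as a tuple to some~$F_\infty$.
These sets would eventually lie in any given neighborhood of the small set $Z(\sigma,F_\infty)$, which is a contradiction.

Fix such an~$\eps$ and choose height functions by Proposition~\ref{prop.height}.
Choose $\delta>0$ such that
\begin{equation}\label{eq.osc}
|f^i(x)-f^i(y)|\le\frac{\eps}{2b}\qquad\text{whenever }x,y\in K\text{ and }\|x-y\|_\infty\le4\delta.
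\end{equation}
Let $\cQ$ be the finite set of cubes $t=\delta(z+[-1,1]^\nu)$, with $z\in\ZZ^\nu$, that meet~$K$.
For each $t\in\cQ$ choose a point $x_t\in t\cap K$ and a smooth function $\rho_t\ge0$ that is positive exactly on the interior of~$t$.
Then $\sum_t\rho_t>0$ near~$K$.
Each cube meets at most $5^\nu$ cubes, including itself.

\medskip\noindent\textbf{Step 2.} (The model.)
For $B\subset\cQ$, let $P_i(m,B)$ be the set of maps $a\colon\cQ\to[m]$ such that
\begin{itemize}
\item[(P1)] $a(t)\le a(t')$ whenever $f^i(x_{t'})>f^i(x_t)+\eps$;
\item[(P2)] $a(t)=a(t')$ whenever $t\in B$ and $t'$ meets~$t$.
\end{itemize}
This is a sublattice of $[m]^\cQ$.
It contains the constant maps, and it grows when $B$ shrinks.

Consider tuples $\alpha=(\alpha^1,\dots,\alpha^n)$, where $\alpha^i$ is a simplex of the nerve of $[m_i]^\cQ$.
Let $\supp\alpha^i$ be the set of cubes on which the first and last vertices of $\alpha^i$ differ, and put
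\[B_i(\alpha)=\bigcup_{l\ge i}\supp\alpha^l.\]
Let $G(\mm)$ consist of those $\alpha$ for which, for every~$i$, all vertices of $\alpha^i$ lie in $P_i(m_i,B_{i+1}(\alpha))$.
The sets $B_i(\alpha)$ do not grow under simplicial operators, or under postcomposition with monotone maps $[m_i]\to[m_i']$.
Hence $G(\mm)$ is a multisimplicial set that depends functorially on~$\mm$.
The constant maps give $\Delta^\mm\to G(\mm)$.

\medskip\noindent\textbf{Step 3.} (The new cuts.)
Given weights $w=(w^i_t)\in(0,\infty)^{n|\cQ|}$, an element $\sigma\in A(\mm)$, and $a\colon\cQ\to[m_i]$, put
\[H^i_a=\sum_{t\in\cQ}w^i_t\,\rho_t\,h^i_{a(t)}.\]
Fix a subset $I\subset\{1,\dots,n\}$, maps $a^i$ for $i\in I$, and a stratum of~$W$.
Regard $(H^i_{a^i})_{i\in I}$ as a function of~$w$ and of a point $x$ of the stratum.
We claim that it is a submersion at each of its zeros with $x\in K_\sigma$.
There are two kinds of indices $i\in I$.
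\begin{itemize}
\item Some term $\rho_t(x)h^i_{a^i(t)}(x)$ is nonzero.
Then $H^i_{a^i}$ has nonzero derivative in $w^i_t$, and no other component depends on this variable.
\item All these terms vanish.
Then $h^i_{a^i(t)}(x)=0$ whenever $\rho_t(x)>0$, and $d\rho_t=0$ at $x$ whenever $\rho_t(x)=0$.
By Proposition~\ref{prop.height}(1), $d_xH^i_{a^i}$ is a positive multiple of $d_xh^i_j$ for a cut $C^i_j$ on which $x$ lies.
\end{itemize}
By (G2), the components of the second kind have independent differentials along the stratum.
This proves the claim.
By Sard's theorem, for almost every~$w$ the map $(H^i_{a^i})_{i\in I}$ is a submersion along the stratum at all its zeros in~$K_\sigma$.
There are countably many such conditions, so we can fix one $w$ that satisfies them all.
In particular, each $H^i_a$ defines a cut near~$K_\sigma$.

If $a\le a'$, then $H^i_a\ge H^i_{a'}$.
If $a$ is constant with value~$j$, then $H^i_a$ defines the cut~$C^i_j$.
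For $\alpha\in G(\mm)$, let $\bar\sigma(\alpha)$ have as its cuts of direction~$i$ those defined by the $H^i_a$, where $a$ runs over the vertices of~$\alpha^i$.
Its core, given by the inequalities in (G1), is a closed subset of $K_\sigma$, from which it inherits its labels.
Condition (G2) holds by the choice of~$w$.
The map $\bar\sigma$ extends $\sigma$, and these maps are compatible with simplicial operators because the height functions are.

\medskip\noindent\textbf{Step 4.} (Globularity.)
In the globular case we must check (G3) for $\bar\sigma(\alpha)$.
Suppose that $x$ lies in its core, that $H^i_a(x)=0$ for a vertex $a$ of~$\alpha^i$, and that $l>i$.
If $x$ lies in no cube of $B_{i+1}(\alpha)$, then the functions $H^l_{a'}$, for the vertices $a'$ of~$\alpha^l$, coincide near~$x$.
If $x\in t\in B_{i+1}(\alpha)$, then (P2) shows that $H^i_a(x)$ is a positive multiple of $h^i_{a(t)}(x)$.
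So $x$ lies on a cut of $\sigma$ of direction~$i$.
By (G3) for~$\sigma$, all the $h^l_j$ have the same sign at each point near~$x$, and hence so do all the~$H^l_{a'}$.
In both cases (G3) holds.

\medskip\noindent\textbf{Step 5.} (Simplices with bounded support are small.)
Let $G_i\subset G(\mm)$ consist of the $\alpha$ with $|B_l(\alpha)|\le b_l$ for all $l\ge i$.
This gives a filtration
\[G_1\subset G_2\subset\dots\subset G_{n+1}=G(\mm).\]
We claim that $\bar\sigma(\alpha)$ has small core for all $\alpha\in G_1$.
Let $a^i$ be the first vertex of~$\alpha^i$.
For each~$i$, at most $\mu$ indices $j$ have $h^i_{j-1}\ne h^i_j$.
For these, put
\[s^i_j=\min\{f^i(x_t)\mid a^i(t)\ge j\}\]
whenever the set is nonempty.
Let $F$ consist of the numbers $s^i_j$ and the numbers $f^i(x_t)$ with $t\in B_1(\alpha)$.
Then $|F|\le n(\mu+b)$, so it suffices to show that every point $x$ of the core lies in $Z_\eps(\sigma,F)$.

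If $x$ lies in a cube of $B_1(\alpha)$, this follows from~\eqref{eq.osc}.
Otherwise, for each~$i$, the first and last height functions of direction~$i$ agree at~$x$, so $H^i_{a^i}(x)=0$.
Suppose that $\dist(x,Y^i_\sigma)>\eps$.
Then all the $h^i_j(x)$ are $\pm1$, and both signs occur in the sum $H^i_{a^i}(x)$.
Let $j$ be the index with $h^i_{j-1}(x)=1$ and $h^i_j(x)=-1$.
There are cubes $t$ and $t'$ containing~$x$ with $a^i(t)<j\le a^i(t')$.
We have $f^i(x_{t'})\ge s^i_j$ by definition, and $f^i(x_t)\le s^i_j+\eps$ by (P1).
Now \eqref{eq.osc} gives $|f^i(x)-s^i_j|\le2\eps$, as required.

\medskip\noindent\textbf{Step 6.} (Elementary intervals have bounded support.)
Let $|B|\le b_{i+1}$, and let $B^+\supset B$ be the set of cubes that meet a cube of~$B$.
We claim that the endpoints of a $k$-elementary interval of $P=P_i(m_i,B)$ differ on at most $k$ cubes outside~$B^+$.

Draw an arrow $t\to t'$ for each inequality in (P1), and arrows in both directions for each equality in (P2).
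Then $P$ is the lattice of monotone maps to $[m_i]$ from the preorder that these arrows generate.
The number $f^i(x_t)$ increases by more than $\eps$ along an arrow of the first kind.
By~\eqref{eq.osc}, it changes by at most $\eps/(2b)$ along an arrow of the second kind.
A cycle without repeated vertices has at most $2b$ arrows of the second kind, since each has an endpoint in~$B$.
Hence it has no arrows of the first kind.
Thus every equivalence class of the preorder is a single cube or is contained in~$B^+$.

If $a'$ covers $a$ in~$P$, then they differ on exactly one class.
Indeed, changing $a$ to $a'$ on a maximal class where they differ gives another monotone map.
Taking a join of at most~$k$ such covers proves the claim.

\medskip\noindent\textbf{Step 7.} (Conclusion.)
Let $X$ be either $G(\mm)$ or $\bar\sigma^{-1}(E_\cK\ang\ell)$.
We claim that $X\cap G_i\to X\cap G_{i+1}$ is a $k$-equivalence.
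It suffices to check this in the $i$th variable, with the other degrees fixed.
The map is then a disjoint union over the choices of $\alpha^l$ for $l\ne i$.
Fix such a choice.
It determines $B=B_{i+1}(\alpha)$ and the lattice $P=P_i(m_i,B)$.

Both $\supp\alpha^i$ and the core of $\bar\sigma(\alpha)$ depend on $\alpha^i$ only through the interval between its first and last vertices, and they shrink with that interval.
Hence the simplices $\alpha^i$ with $\alpha\in X\cap G_{i+1}$ form a subcomplex $\nerve_\cI\subset\nerve P$ with $\cI$ hereditary.
Those with $\alpha\in X\cap G_i$ form $\nerve_{\cI'}$, where $\cI'\subset\cI$ is defined by $|B\cup\supp\alpha^i|\le b_i$.
If $\cI$ is nonempty, then $|B|\le b_{i+1}$, and Step~6 shows that every $k$-elementary interval satisfies
\[|B\cup\supp\alpha^i|\le|B^+|+k\le5^\nu b_{i+1}+k=b_i.\]
Proposition~\ref{prop.lattice} now proves the claim.

By Step~5, $G_1$ is contained in $\bar\sigma^{-1}(E_\cK\ang\ell)$.
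Its inclusions into this object and into $G(\mm)$ are both $k$-equivalences.
Hence so is $\bar\sigma^{-1}(E_\cK\ang\ell)\to G(\mm)$.
\end{proof}

\subsection{Constructing sweeps}

The number $r$ enters the proof only here.

\begin{proposition}\label{prop.disks}
If $r\ge1$, any finitely many smooth images of $D^r$ in a connected manifold are contained in a single one.
\end{proposition}

\begin{proof}
Define the given maps on disjoint small disks inside~$D^r$.
Each is smoothly homotopic to the constant map at a common basepoint.
Use these homotopies on collars of the small disks, and use the constant map elsewhere.
\end{proof}

\begin{proposition}\label{prop.sweep.smooth}
In the smooth case, the map $f$ in Definition~\ref{def.sweep} can be chosen so that every $Z(\sigma,F)$ lies in a finite union of test sets.
Each component of $Z(\sigma,F)$ then lies in a single test set.
\end{proposition}

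\begin{proof}
A \emph{slice} is a pair $(Q,u)$, marked with a direction, where $Q\subset W$ is compact and $u$ is a smooth function near $Q$ in~$W$.
Call a finite collection of slices \emph{independent} if, whenever slices of pairwise distinct directions share a point, their functions have linearly independent differentials there.
By (G2), the slices $(K_\sigma\cap\{h^i_j=0\},h^i_j)$ form an independent collection for each of the given grids~$\sigma$.
We add the same new slices to all these collections, one direction at a time, keeping them independent.

Consider direction~$i$ and a point $x$ in the union $K$ of the cores.
Take slices through $x$ from one collection, with pairwise distinct directions other than~$i$.
Their differentials span a subspace of $T^*_xW$ of dimension at most $n-1<d$, and finitely many subspaces arise in this way.
Choose coordinates $u_1,\dots,u_d$ centered at~$x$ whose differentials avoid all these subspaces.
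Rescale them so that the closed unit cube $Q_x$ is compact, misses the existing slices that do not contain~$x$, and is so small that these independence relations hold throughout it.
Cover $K$ by the interiors of finitely many such cubes, and add the corresponding slices $(Q_x,u_e)$ in direction~$i$.

Let $f^i$ be the minimum, over these cubes, of the continuous functions equal to $\max_e|u_e|$ on $Q_x$ and to $1$ elsewhere.
Then $f^i<1$ on~$K$.
So a point of $K$ with $f^i=s$ lies in one of the sets $Q_x\cap\{u_e=\pm s\}$.
Therefore $Z(\sigma,F)$ is covered by finitely many compact sets of the form $\bigcap_i\{y\in Q^i\mid u^i(y)=c_i\}$, with one slice $(Q^i,u^i)$ of each direction.
By independence, each of them lies in an $r$-dimensional submanifold, and so is covered by finitely many smooth $r$-disks.

The last claim follows from Proposition~\ref{prop.disks} if $r\ge1$.
If $r=0$, then $Z(\sigma,F)$ is finite.
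\end{proof}

\begin{proposition}\label{prop.sweep.strat}
In the stratified case, $f$ can be chosen so that every $Z(\sigma,F)$ has covering dimension at most~$r$.
Each of its components is then a test set.
\end{proposition}

\begin{proof}
A map is \emph{light} if its fibers are totally disconnected.
We use two facts about compact metric spaces \cite[Theorems III.2 and VI.7]{HW}.
A space that is a countable union of closed subsets of dimension at most~$e$ has dimension at most~$e$.
A space with a light map to $\RR^e$ has dimension at most~$e$.

We also use Hurewicz's converse: if $Y$ is compact and $\dim Y\le e$, then the light maps are residual in $C(Y,\RR^e)$.
Indeed, for $\gamma>0$, the maps with no continuum of diameter at least $\gamma$ in a fiber form an open set.
This set is dense, since any map can be approximated by a map to the $e$-dimensional nerve of a cover of mesh less than~$\gamma$,
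followed by a map that is affine and injective on each simplex.

For a given grid $\sigma$ and $I\subset\{1,\dots,n\}$, put $Y=K_\sigma\cap\bigcap_{i\notin I}Y^i_\sigma$.
By (G2), $Y$ is a countable union of compact subsets of manifolds of dimension at most $r+|I|$.
So $\dim Y\le r+|I|$.
Let $K$ be the union of the cores.
Restriction and projection give a bounded linear surjection
\[C(K,\RR^n\times\RR^r)\to C(Y,\RR^I\times\RR^r),\]
which is therefore open.
By Baire's theorem, there is $(f,f')\colon K\to\RR^n\times\RR^r$ such that $((f^i)_{i\in I},f')$ is light on~$Y$ for all $\sigma$ and~$I$.
Each fiber of $(f^i)_{i\in I}$ on~$Y$ then has the light map $f'$ to~$\RR^r$.
The set $Z(\sigma,F)$ is a finite union of such fibers.
\end{proof}

\section{Applications and converses}\label{sec.app}

\subsection{Covers of a target manifold}\label{sec.targets}

\begin{proof}[Proof of Theorem~\ref{thm.exact}]
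Condition (1) is equivalent to the same condition for smooth maps $D^r\to X$.
For $r=0$ this is clear.
For $r\ge1$ it follows from Proposition~\ref{prop.disks} and the smooth surjection $S^r\to D^r$.

Assume (1).
The homotopy colimit of the \v Cech nerve is objectwise equivalent to the union $X'$ of the subpresheaves $X_a\subset X$.
The pullback of $\gs\times X'\to\gs\times X$ to any representable presheaf is a covering sieve.
So this map is a local weak equivalence, and Theorem~\ref{thm.codescent} gives~(2).
Clearly (2) implies~(3).

Assume that (1) fails.
We construct two distinct theories over $X$ that agree over each~$X_a$.
Their target consists of iterated cospans in the poset $\{0<1<2\}$.

A \emph{box} in $\mm$ is a product of intervals $I=\prod_i[j_i,j'_i]$.
Let $T_0(\mm)$ be the set of functions $z$ from boxes to $\{0,1,2\}$ such that
\[z(I)=\max\bigl(z(I'),z(I'')\bigr)\]
whenever $I'$ and $I''$ arise by splitting one factor $[j,j'']$ of~$I$ into $[j,j']$ and $[j',j'']$, with $j\le j'\le j''$.
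In the globular case, we also require that if the $i$th factor of~$I$ is a point, then $z(I)$ does not depend on the later factors.
The presheaf $T_0$ satisfies the Segal conditions strictly, and it is globular in the globular case.
If a composite of two edges is degenerate, the displayed formula shows that the values of the first edge equal those of its source, and the values of the second equal those of its target.
So every invertible edge is degenerate, and $T_0$ is complete.
Pointwise maximum makes $T_0$ a commutative monoid.
Thus $T(V)=\prod_{v\in V}T_0$ is a smooth symmetric monoidal $(\infty,n)$-category with discrete values.

Let $\sigma$ be a grid in a $d$-manifold with a map to~$X$, and let $\sigma_I$ be its face on the box~$I$.
Put $z(I)=2$ if $\sigma_I$ is not a degeneracy of a vertex.
Otherwise put $z(I)=1$ if some component of its core maps into no~$X_a$, and put $z(I)=0$ if there is no such component.
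The core of $\sigma_I$ is the union of the cores of $\sigma_{I'}$ and $\sigma_{I''}$.
So $\sigma_I$ is a degeneracy of a vertex exactly when both of these are, and then all three have the same core.
Together with (G3) in the globular case, this shows that $z\in T_0(\mm)$.
The construction commutes with simplicial operators and open embeddings, and it takes disjoint unions to maxima.
Applying it in each fiber defines a theory $\Bord^X_{d,n}\to T$.

Replacing the value $1$ by $0$ defines a second theory, which agrees with the first over each~$X_a$.
Choose a smooth map $D^r\to X$ that lands in no~$X_a$, and compose it with the projection $S^r\times\RR^n\to D^r$.
The two theories differ on the object with core $S^r\times0$ cut out by the coordinates of~$\RR^n$.
All spaces of maps to~$T$ are discrete, so the restriction map is not injective and (3) fails.
\end{proof}

\subsection{Sharpness for geometric structures}

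Let $T$ be the target that is constant in $V$ and~$\mm$, with value the group~$\FF_2$.
By Proposition~\ref{prop.components}, a class in $H^r(W_p;\FF_2)$, for a smooth family~$p$, defines a theory on~$p$ by evaluation on the cores of objects.
The value is locally constant in families, so the theory is also defined with isotopies.

\begin{proposition}\label{prop.sharp}
If $r\ge1$, then $\FFT_{d,n,T}$ is not a sheaf for the $(r-1)$-topology, in any of the four cases of Theorem~\ref{thm.main}.
\end{proposition}

\begin{proof}
By Sard's theorem, the sets $(S^r\setminus\{x\})\times\RR^n$ cover $S^r\times\RR^n$ in the $(r-1)$-topology.
The generator of $H^r(S^r;\FF_2)$ defines a nonzero theory that vanishes on the sieve they generate.
\end{proof}

One might hope that, as in Theorem~\ref{thm.exact}, a cover of a $d$-manifold gives descent as soon as every connected embedded object lies in one member.
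This is false.

\begin{example}\label{ex.pants}
Let $1\le n<d$ and $W=(\RR^{r+1}\setminus\{x,y\})\times\RR^{n-1}$ with $x\ne y$.
Consider the open sets $O\subset W$ for which the image of $H_r(O;\FF_2)$ in $H_r(W;\FF_2)=\FF_2^2$ has dimension at most one.
Every closed connected $r$-dimensional submanifold lies in such a set, namely its tubular neighborhood.

Assign to an object the parity of the number of its components that are nonzero in $H_r(W;\FF_2)$.
On each~$O$ this is evaluation of a cohomology class, so it defines a compatible system of $T$-valued theories.
An extension to~$W$ would take the value $1+1=0$ on the union of two small spheres around $x$ and~$y$, and the value $1$ on a large sphere.
These two objects are joined by a bordism in $\RR^{r+1}\times0$.
Hence no extension exists.
\end{example}

\subsection{Germs of geometric structures}\label{sec.germs}

The space of germs of $\gs$ along a test set in~$p$ is the filtered homotopy colimit of the values of $\gs$ on the open subfamilies that contain it.

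\begin{proof}[Proof of Theorem~\ref{thm.germs}]
By Proposition~\ref{prop.stalks}, we may apply a stalk functor~$s$.
By Proposition~\ref{prop.cosk}, it suffices to map into a monoidal Segal object $T$ with $k$-truncated values.
By Theorem~\ref{thm.codescent}, $\Phi(p)=\Map(s\EB^p,T)$ is a $k$-truncated sheaf for the $r$-topology, and
\[\Map(s\Bord^\gs_{d,n},T)\simeq\Map(\gs,\Phi).\]
By hypothesis, every lifting problem of $\partial\Delta^q\to\Delta^q$ against $\gs(p)\to\gs'(p)$ can be solved up to homotopy near each test set, and hence on a covering sieve.
So $\gs\to\gs'$ induces isomorphisms of all homotopy sheaves \cite{DI}.
Truncated sheaves are local for such maps \cite[Lemma~6.5.2.9]{HTT}.
\end{proof}

\subsection{Classifying spaces for theories with singularities}

Let $\mathbf{\Delta}^k$ be the affine hull of the standard $k$-simplex.
Berwick-Evans, Boavida de Brito, and Pavlov \cite[Theorem~1.1]{BBP} proved that every $\infty$-sheaf of spaces $\Phi$ on the site of manifolds satisfies
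\[\hocolim_{[k]\in\Delta^{\mathrm{op}}}\Phi(X\times\mathbf{\Delta}^k)\simeq\Map\Bigl(X,\hocolim_{[k]\in\Delta^{\mathrm{op}}}\Phi(\mathbf{\Delta}^k)\Bigr),\]
naturally in~$X$.
Grady and Pavlov apply this to smooth bordisms \cite[\S7.2]{GP}.
Their deduction now applies to stratified ones.

\begin{theorem}\label{thm.classifying}
Let $\gs$ be a geometric structure on $\SEmb_d$, let $n=d$, and let $T$ be a target.
For every manifold~$X$, the concordance classes of $T$-valued field theories with structure $\gs\times X$ correspond naturally to the homotopy classes of maps
\[X\to\hocolim_{[k]\in\Delta^{\mathrm{op}}}\FFT_{d,d,T}(\gs\times\mathbf{\Delta}^k).\]
\end{theorem}

\begin{proof}
The test sets are points, so an open cover of $X$ pulls back to a covering sieve on each family over~$X$.
As in Section~\ref{sec.targets}, Theorem~\ref{thm.codescent} shows that $\Phi(X)=\FFT_{d,d,T}(\gs\times X)$ is an $\infty$-sheaf.
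Apply the equivalence above and take~$\pi_0$.
\end{proof}

\end{document}
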